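\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dbar}{\partial_{\bar z}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

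\title{Massive Scaling Limit of Ising Spin Correlations: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Park's theorem that the spin correlations of the planar Ising model, in a smooth simply connected domain with $+$ boundary conditions, converge in the subcritical massive scaling limit, with logarithmic derivatives given by a boundary value problem. The proof uses no explicit discrete kernel, no random walk estimate near the boundary or the spins, and no theory of generalised analytic functions. A single $L^{3}$ bound gives the convergence of the discrete fermion. The logarithmic derivative is a ratio of two contour integrals, in which all normalising constants cancel. The multiplicative constant is fixed by monotonicity in the temperature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The planar Ising model has a continuous phase transition at an inverse temperature $\beta_c$. At $\beta_c$, Chelkak, Hongler and Izyurov \cite{CHI} proved that the spin correlations in a simply connected domain have conformally covariant scaling limits. If instead $\beta-\beta_c$ is proportional to the mesh size, the correlation length stays of order one and the limit is called \emph{massive}. In the full plane this regime has been studied since \cite{WMTB,SMJ}. In bounded domains, convergence on the low temperature side is a theorem of Park \cite{Park}. Chelkak, Izyurov and Mahfouf \cite{CIM} simplified part of his argument and extended it to isoradial graphs; theirs is the simplest earlier proof known to us. For related developments see \cite{ParkFK,PVW}.

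These proofs have three stages. We keep the stages and replace the hard step in each.

First, a discrete fermion is shown to converge to the solution of a boundary value problem. In \cite{Park} the boundary is controlled by barriers and maximum principles, and the singularity by comparison with a full-plane fermion. We divide the fermion by its $L^2$ norm and observe that Smirnov's primitive of its square \cite{Smi}, extended by zero, is almost superharmonic \emph{across} the boundary. This inequality and its dual give an $L^3$ bound. In the limit they also give the boundary condition and the types of all the singularities.

Second, the logarithmic derivative of the correlation is read off from the fermion near a branch point. In \cite{Park}, as in \cite{CHI}, this takes discrete versions of $z^{\pm1/2}$ and a sharp Beurling estimate. In \cite{CIM} it takes a Cauchy formula for spinors and an explicit kernel, which is built from elliptic discrete exponentials and analysed asymptotically. We use the Cauchy formula of \cite{CIM}, but only in a ratio, so the size of the kernel is irrelevant. The kernel can then be the Ising fermion of a small disc at the dual temperature, whose convergence is a special case of the first stage.

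Third, the constant of integration is fixed. For this, \cite{Park} uses the similarity principle of Bers and Vekua to estimate the logarithmic derivative near the boundary, and \cite{CIM} refers to that argument for multi-point correlations. We need no estimate here. Two values of the fermion move in opposite directions as $\beta$ grows, and the Cauchy formula shows that a vanishing mass changes both by the same factor. That factor must tend to $1$.

Apart from the Griffiths inequalities and textbook estimates for the Laplacian, the only result we quote without proof is the convergence of the \emph{critical} one- and two-point functions. It enters only in the third stage. Our argument uses the symmetries of the square lattice, so it does not recover the isoradial results of \cite{CIM}.

\subsection{Main Result}

As in \cite{Park}, $\Omega$ is a bounded simply connected domain with smooth boundary, and spins live on the lattice $\delta(1+i)\Z^2$. We write $\E_\Omega^\beta$ for the expectation in the nearest neighbour Ising model at inverse temperature $\beta$, with all spins outside $\Omega$ equal to $+1$. For $a\in\Omega$, $\sigma_a$ is the spin at a site closest to $a$. We say that $\beta=\beta(\delta)$ has \emph{mass} $m$ if
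\begin{equation}\label{eq:mass}
\beta=\beta_c-\frac{m\delta}{\sqrt2}+o(\delta),\qquad \beta_c=\tfrac12\ln(1+\sqrt2).
\end{equation}

The critical input is the following \cite[Theorems 1.1 and 1.2]{CHI}. There is a constant $\cC>0$ such that, as $\delta\downarrow0$,
\begin{align}
\delta^{-1/8}\,\E_\Omega^{\beta_c}[\sigma_a]&\to\langle a\rangle^+_{\Omega,0}:=\cC\cdot2^{1/4}\rad(a,\Omega)^{-1/8},\label{eq:crit1}\\
\delta^{-1/4}\,\E_\Omega^{\beta_c}[\sigma_a\sigma_b]&\to\langle a,b\rangle^+_{\Omega,0}:=\langle a\rangle^+_{\Omega,0}\langle b\rangle^+_{\Omega,0}\Big(\frac{s^{1/2}+s^{-1/2}}{2}\Big)^{1/2}.\label{eq:crit2}
\end{align}
Here $\rad$ is the conformal radius, and $s=|\varphi(b)|$ for a conformal map $\varphi:\Omega\to\D$ with $\varphi(a)=0$. We need (\ref{eq:crit2}) only in discs.

\begin{thm}[Park]\label{thm:main}
Let $\beta\ge\beta_c$ have mass $m\le0$, and let $n\ge1$. As $\delta\downarrow0$,
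\[
\delta^{-n/8}\,\E_\Omega^{\beta}[\sigma_{a_1}\cdots\sigma_{a_n}]\to\langle a_1,\dots,a_n\rangle^+_{\Omega,m},
\]
locally uniformly in distinct points $a_1,\dots,a_n\in\Omega$. The limit is a positive symmetric $C^1$ function with the following properties.
\begin{enumerate}
\item One has $(\partial_{x_1}-i\partial_{y_1})\ln\langle a_1,\dots,a_n\rangle^+_{\Omega,m}=\cA_\Omega(a_1,\dots,a_n)$, where $a_1=x_1+iy_1$ and $\cA_\Omega$ is the coefficient (\ref{eq:A}) of the unique solution to the boundary value problem of Definition \ref{def:bvp}.
\item As $a_1,\dots,a_n$ tend to distinct points of $\partial\Omega$,
\[
\langle a_1,\dots,a_n\rangle^+_{\Omega,m}\sim\prod_{j=1}^n\langle a_j\rangle^+_{\Omega,0}.
\]
In particular, $\langle a_1\rangle^+_{\Omega,m}\sim\cC\cdot2^{1/4}\rad(a_1,\Omega)^{-1/8}$ as $a_1\to\partial\Omega$.
\item As $|a_1-a_2|/\dist(a_1,\partial\Omega)\to0$, one has $\langle a_1,a_2\rangle^+_{\Omega,m}\sim\cC^2|a_1-a_2|^{-1/4}\sim\langle a_1,a_2\rangle^+_{\Omega,0}$.
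\end{enumerate}
Properties (1) and (2) determine the limit uniquely.
\end{thm}

\begin{rem}
Three conventions should be compared with \cite{Park}. The scaling $\beta=\beta_c-m\delta/2$ written there is (\ref{eq:mass}) with $m/\sqrt2$ in place of $m$, so the same temperatures are covered. Our factor is the one for which the fermion solves $\dbar f=m\bar f$, and it agrees with the parametrisation $\Theta\sim m\delta/2$ of \cite{Park}. Property (1) is the pair of identities for $\partial_{x_1}$ and $\partial_{y_1}$ obtained in \cite[Section 1.3]{Park}. Finally, the constant is $\cC=2^{1/6}e^{\frac32\zeta'(-1)}$, as in \cite{CIM}. The exponent is printed with the opposite sign in \cite{Park}, and the value plays no role below.
\end{rem}

\subsection{Notation}

We put $\lambda:=e^{i\pi/4}$ and write $\oplus$ for symmetric difference. The derivative along $\tau\in\C$ is $\partial_\tau:=\tau\partial_z+\bar\tau\dbar$, and $\nu$ is the outer unit normal to $\partial\Omega$. Constants $C$ do not depend on $\delta$, which is assumed small. All limits $\delta\downarrow0$ may be taken along a sequence.

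\subsubsection*{Mass Parametrisation.} Define the angle $\theta$ by $e^{-2\beta}=\tan(\theta/2)$. Then (\ref{eq:mass}) reads
\[
\theta=\tfrac\pi4+m\delta+o(\delta).
\]
The dual angle $\frac\pi2-\theta$ has mass $-m$.

\subsubsection*{Graph Notation.} The sites of $\delta\Z^2$ which carry spins are \emph{white} and the others are \emph{black}. Each colour forms a square lattice with steps $\delta(\pm1\pm i)$. On such a lattice, $\Delta^\delta H(w):=\sum_{w'\sim w}(H(w')-H(w))$. In Sections \ref{sec:fermions} and \ref{sec:limit} the position of the lattice is immaterial and may vary with $\delta$.
\begin{itemize}
\item A \emph{corner} $c=(uv)$ is an edge of $\delta\Z^2$, identified with its midpoint. It has a white end $u=u(c)$, a black end $v=v(c)$ and a \emph{direction} $d_c:=(u-v)/\delta\in\{\pm1,\pm i\}$.
\item A \emph{quad} is a square of $\delta\Z^2$. Through its diagonals, it is also an edge of the white lattice and an edge of the black lattice.
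\item A quad is \emph{frozen} if both of its white sites lie outside $\Omega$, and \emph{active} otherwise. Since $\partial\Omega$ is smooth, the white sites outside $\Omega$ form a connected subset of the white lattice.
\end{itemize}
For a function $F$ on corners, $\|F\|^2:=\delta^2\sum_c|F(c)|^2$. For a path $\Gamma$ in $\delta\Z^2$, $\int_\Gamma F\,dz$ is the sum over the steps of $\Gamma$ of the value of $F$ times the increment of $z$.

\subsubsection*{Double Cover.} A \emph{spinor} branching at finitely many points is a function on the double cover ramified at these points which takes opposite values on the two sheets. A discrete spinor is defined at the lifts of corners. Local formulae are always read with a branch which is continuous on the quads involved.

Let $f_d:=\frac12(f+\bar d\bar f)$ be the projection of $f$ onto the line $d^{-1/2}\R$. We write $F\to f$ if, for each direction $d$, the restriction of $F$ to the corners of direction $d$ converges to $f_d$ together with all its difference quotients, locally uniformly away from the boundary and the branch points. We will use the identity
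\begin{equation}\label{eq:proj}
d\,f_d\,g_d=\tfrac12\re(fg\,d)+\tfrac12\re(f\bar g).
\end{equation}

\subsection{Proof of the Main Theorem}

We deduce Theorem \ref{thm:main} from two results of Section \ref{sec:sing}. Theorem \ref{thm:logder} gives the discrete logarithmic derivative, and Proposition \ref{prop:stable} says that a vanishing mass does not change the two-point function in the unit disc. By the Griffiths inequalities \cite[Chapter 3]{FV}, spin correlations increase with $\beta$, decrease with the domain, and satisfy $\E[\sigma_A\sigma_B]\ge\E[\sigma_A]\E[\sigma_B]$. Cutting $\Omega$ into subdomains by means of these inequalities is a device from \cite{CHI,Park}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\ba=(a_1,\dots,a_n)$ put $\sigma_\ba:=\sigma_{a_1}\cdots\sigma_{a_n}$. Let $\overline M_\Omega(\ba)$ and $\underline M_\Omega(\ba)$ be the upper and lower limits of $\delta^{-n/8}\E^\beta_\Omega[\sigma_\ba]$.

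\emph{Step 1: ratios.} Theorem \ref{thm:logder} holds for every convergent sequence of lattice points. Hence $\cA_\Omega$ is continuous and the error in that theorem is locally uniform. Configurations of $n$ distinct points in $\Omega$ form a connected set. Moving one spin at a time and summing along a lattice path, we get
\begin{equation}\label{eq:ratios}
\frac{\E^\beta_\Omega[\sigma_\bb]}{\E^\beta_\Omega[\sigma_\ba]}\to\exp\int_\ba^\bb\re\sum_{j=1}^n\cA_\Omega\big(z_j,(z_k)_{k\ne j}\big)\,dz_j
\end{equation}
locally uniformly.

\emph{Step 2: small discs.} Let the radius $R$ of a disc $D$ tend to zero, the configuration $(D,a,b)$ being fixed up to similarity. We claim that
\begin{equation}\label{eq:small}
\overline M_D(a,b)\le(1+o(1))\langle a,b\rangle^+_{D,0},\qquad\overline M_D(a)\le(1+o(1))\langle a\rangle^+_{D,0}.
\end{equation}
Rescaling $D$ to $\D$ turns the mesh into $\delta/R$ and the mass into $Rm$. If the first inequality failed, then by (\ref{eq:crit2}) a diagonal sequence would contradict Proposition \ref{prop:stable}. For the second, use
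\[
\E_D^\beta[\sigma_a]\,\E_D^{\beta_c}[\sigma_b]\le\E_D^\beta[\sigma_a\sigma_b],
\]
and take $b$ so close to $\partial D$ that the last factor in (\ref{eq:crit2}) is as close to $1$ as desired.

\emph{Step 3: the boundary.} Let $a_1,\dots,a_n$ tend to distinct boundary points, put $t_j:=\dist(a_j,\partial\Omega)$, and fix $L>1$. Let $D_j\subset\Omega$ be the disc of radius $Lt_j$ tangent to $\partial\Omega$ at the point nearest to $a_j$. Eventually these discs exist and have disjoint closures. The Griffiths inequalities, (\ref{eq:crit1}) and (\ref{eq:small}) give
\[
\prod_j\langle a_j\rangle^+_{\Omega,0}\le\underline M_\Omega(\ba)\le\overline M_\Omega(\ba)\le\prod_j\overline M_{D_j}(a_j)\le(1+o(1))\prod_j\langle a_j\rangle^+_{D_j,0}.
\]
We have $\rad(a_j,D_j)=2t_j-t_j/L$. Comparison with the complement of an exterior tangent disc gives $\rad(a_j,\Omega)\le2t_j+O(t_j^2)$. As $L$ is arbitrary, both $\underline M_\Omega(\ba)$ and $\overline M_\Omega(\ba)$ are asymptotic to $\prod_j\langle a_j\rangle^+_{\Omega,0}$.

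By (\ref{eq:ratios}), they are therefore positive and finite for all $\ba$, and their quotient does not depend on $\ba$. So the quotient is $1$. Together with (\ref{eq:ratios}), this proves the convergence, (1) and (2). By symmetry, (1) determines the limit up to a constant factor, which (2) fixes.

\emph{Step 4: the diagonal.} In the disc $D$ with centre $a_1$ and radius $L|a_1-a_2|$, (\ref{eq:crit2}) reads
\[
\langle a_1,a_2\rangle^+_{D,0}=\cC^2|a_1-a_2|^{-1/4}\,(1+L^{-1})^{1/2}(1-L^{-2})^{-1/8}.
\]
Taking $D\supset\Omega$ gives $\langle a_1,a_2\rangle^+_{\Omega,m}\ge\cC^2|a_1-a_2|^{-1/4}$. For fixed $L$ we eventually have $D\subset\Omega$, and (\ref{eq:small}) gives $\langle a_1,a_2\rangle^+_{\Omega,m}\le(1+o(1))\langle a_1,a_2\rangle^+_{D,0}$. Let $L\to\infty$. The same applies to $m=0$, and (3) follows.
\end{proof}

\subsection{Structure of the Paper}

Section \ref{sec:fermions} introduces the discrete and continuous fermions. Section \ref{sec:bulk} proves that the former converge to the latter, and Section \ref{sec:sing} derives the two results used above. The appendix contains the standard interior compactness argument.

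\section{Massive Fermions}\label{sec:fermions}

In this section and in Section \ref{sec:bulk} the mass $m$ may have either sign.

\subsection{Discrete Fermions and their Primitives}

Let $c$ be a corner of a quad. Denote by $c^\bullet$ and $c^\circ$ the other corners of this quad which contain $v(c)$ and $u(c)$ respectively. Put $\eta:=\lambda$ if the quad lies to the left of the vector from $v(c)$ to $u(c)$, and $\eta:=\bar\lambda$ otherwise.

\begin{defn}
A function $F$ on corners is \emph{s-holomorphic with angle $\theta$} at a quad if, for each corner $c$ of the quad, $F(c)\in d_c^{-1/2}\R$ and
\begin{equation}\label{eq:prop}
F(c)=\eta\cos\theta\,F(c^\bullet)+\bar\eta\sin\theta\,F(c^\circ).
\end{equation}
\end{defn}

Exchanging the colours reverses $d_c$, conjugates $\eta$ and swaps $c^\bullet$ with $c^\circ$. So $iF$ is s-holomorphic with angle $\frac\pi2-\theta$ for the exchanged colours. We refer to this as \emph{duality}.

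The following construction is due to Kadanoff and Ceva \cite{KC}; see \cite[Section 2]{Che}. We recall the proof.

\begin{prop}\label{prop:KC}
Let $v$ be a black site and $u_2,\dots,u_n$ distinct white sites in the bulk of $\Omega$. There is a discrete spinor $F=F_{[\Omega,v,u_2,\dots,u_n]}$ on the whole lattice, branching exactly at these sites, with the following properties.
\begin{enumerate}
\item $F$ is s-holomorphic with angle $\theta$ at active quads and with angle $0$ at frozen quads. It vanishes at $c$ if the four quads around $v(c)$ are frozen.
\item $|F(uv)|=\E^\beta_\Omega[\sigma_u\sigma_{u_2}\cdots\sigma_{u_n}]$ for each of the four white sites $u$ adjacent to $v$.
\item If $n=2$ and $u(c)=u_2$, then $|F(c)|$ is a nonincreasing function of $\beta$.
\item $|F|$ is invariant under the lattice rotations which preserve $\Omega,v,u_2,\dots,u_n$.
\end{enumerate}
\end{prop}

\begin{proof}
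Give a quad $e$ the weight $x_e:=\tan(\theta/2)$ if it is active and $x_e:=0$ if it is frozen. For a finite set $\omega$ of quads, let $x(\omega):=\prod_{e\in\omega}x_e$, and let $\partial\omega$ be the set of black sites of odd degree in $\omega$. Put $Z:=\sum_{\partial\omega=\emptyset}x(\omega)$. Given $c$, choose a possibly infinite set $\kappa$ of quads whose white sites of odd degree are $\{u(c)\}\oplus\{u_2,\dots,u_n\}$, and put
\[
X(c):=\frac1Z\sum_{\partial\omega=\{v\}\oplus\{v(c)\}}(-1)^{|\omega\cap\kappa|}\,x(\omega).
\]
Two choices of $\kappa$ differ by the edge boundary of a set $W$ of black sites. The two values of $X(c)$ then differ by the sign $(-1)^{|W\cap(\{v\}\oplus\{v(c)\})|}$.

We continue $X$ along paths of corners as follows. On moving from $c$ to $c^\bullet$ in a quad $e$, replace $\kappa$ by $\kappa\oplus\{e\}$. On moving to $c^\circ$, keep $\kappa$ and change the sign if $e\in\kappa$. These rules are compatible with changes of $\kappa$. One turn around a quad or a site changes the sign of $X$, except at $v,u_2,\dots,u_n$, and it always changes the sign of $d_c^{-1/2}$. So $F(c):=d_c^{-1/2}X(c)$ branches as stated.

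To check (\ref{eq:prop}) at $e$, choose $\kappa\not\ni e$ and write $X(c)=P+x_eQ$, separating the terms with $e\notin\omega$ from those with $e\in\omega$. Then $X(c^\bullet)=P-x_eQ$ and $X(c^\circ)=Q+x_eP$. With $x_e=\tan(\theta_e/2)$, this gives $X(c)=\cos\theta_e\,X(c^\bullet)+\sin\theta_e\,X(c^\circ)$, which is (\ref{eq:prop}).

The rest of (1) and (4) are clear from the formula for $X$. Item (2) is the low temperature expansion. In (3) we may take $\kappa=\emptyset$. Then $X(c)$ is the high temperature expansion of a two-point function for the Ising model on black sites with couplings $\operatorname{artanh}x_e$, so it increases with the $x_e$ by the Griffiths inequality.
\end{proof}

Part (2) of the next lemma, for $\theta=\theta'$, is the Cauchy formula of \cite{CIM}.

\begin{lem}\label{lem:cauchy}
Let $F,G$ be s-holomorphic with angles $\theta,\theta'$ at all the quads considered.
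\begin{enumerate}
\item The integral of $FG\,dz$ around a quad is $O(\delta|\theta-\theta'|\max|F|\max|G|)$, the maxima being taken over its corners.
\item Suppose that $F$ branches at one end of a corner $c$ and $G$ at the other. Let $\Gamma$ be a simple lattice contour surrounding both ends and no other branch point. Then
\[
\Big|\oint_\Gamma FG\,dz\Big|=2\delta\,|F(c)G(c)|+O\big(\delta^{-1}|\theta-\theta'|\,\|F\|\,\|G\|\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a corner $c$ of the quad with $\eta=\lambda$, and let $c'$ be the opposite corner. The integral is
\[
\delta d_c\big[(FG)(c)-(FG)(c')-i(FG)(c^\bullet)+i(FG)(c^\circ)\big].
\]
Equation (\ref{eq:prop}) at $c'$ is the one at $c$ with $c^\bullet$ and $c^\circ$ exchanged. Multiplying out,
\begin{align*}
(FG)(c)-(FG)(c')={}&i\cos(\theta-\theta')\big[(FG)(c^\bullet)-(FG)(c^\circ)\big]\\
&+\sin(\theta'-\theta)\big[F(c^\bullet)G(c^\circ)-F(c^\circ)G(c^\bullet)\big].
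\end{align*}

(2) Inside $\Gamma$, the product $FG$ has a single valued branch off the edge $c$, with opposite values on the two sides of $c$. Sum (1) over the quads inside $\Gamma$. Every inner edge cancels except $c$, which is counted twice.
\end{proof}

Let $F$ be the spinor of Proposition \ref{prop:KC}. By Lemma \ref{lem:cauchy}(1), the form $F^2dz$ is closed on the whole lattice. So there is a real function $H$ on $\delta\Z^2$ with
\[
H(u)-H(v')=F(c)^2(u-v')=\delta|F(c)|^2\qquad\text{for every corner }c=(uv').
\]
By (\ref{eq:prop}) with angle $0$, $H$ takes the same value at the two white sites of a frozen quad. We normalise it to vanish at the white sites outside $\Omega$. It then vanishes at all sites farther than $\delta$ from $\Omega$.

The next lemma is a form of Smirnov's superharmonicity \cite{Smi}, whose massive version is in \cite{Park}. The boundary term and the comparison of $|F|^2$ with the gradient of $H$ go back to \cite{CS}. For a black site $w$, put $S(w):=\sum_{v(c)=w}|F(c)|^2$.

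\begin{lem}\label{lem:super}
For each black site $w\ne v$ there is a number $b(w)\ge0$, which is zero unless $w$ belongs to a frozen quad, such that
\begin{align}
\sum_{w'\sim w:\ ww'\text{ active}}\big(H(w')-H(w)\big)+b(w)&\le C\delta^2S(w),\label{eq:s1}\\
\Delta^\delta H(w)&\le C\delta^2S(w)+Cb(w),\label{eq:s2}\\
\delta S(w)&\le C\max_{w'\sim w}|H(w')-H(w)|+Cb(w).\label{eq:s3}
\end{align}
By duality, the same holds for $-H$, with $b=0$, at the white sites in the bulk of $\Omega$ other than $u_2,\dots,u_n$.
\end{lem}

\begin{proof}
Let $c_k$ be the corner at $w$ of direction $i^k$, and put $\xi_k:=\lambda^kF(c_k)\in\R$. As $F$ does not branch at $w$, we have $\xi_{k+4}=-\xi_k$. Let $e_k=ww_k$ be the quad containing $c_k$ and $c_{k+1}$. Whether or not it is frozen, put
\[
J_k:=\frac{\cos\theta}{\sin^2\theta}\Big(2\xi_k\xi_{k+1}-\cos\theta\,(\xi_k^2+\xi_{k+1}^2)\Big).
\]
On antiperiodic sequences, the quadratic form $\sum_{k=0}^3\xi_k\xi_{k+1}$ has eigenvalues $\pm1/\sqrt2$. Since $\cos\theta=1/\sqrt2+O(\delta)$,
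\[
J_0+J_1+J_2+J_3\le C\delta S(w).
\]
If $J_k=0$, then $\xi_k$ and $\xi_{k+1}$ are both zero or have the same strict sign. By antiperiodicity, the four $J_k$ vanish together only if all $\xi_k$ do. Homogeneity and compactness give
\[
S(w)\le C\max_k|J_k|.
\]

We have $H(w_k)-H(w)=\delta(\xi_k^2-|F(c_k^\circ)|^2)$. If $e_k$ is active, (\ref{eq:prop}) gives $|F(c_k^\circ)|=|\xi_k-\cos\theta\,\xi_{k+1}|/\sin\theta$, and therefore $H(w_k)-H(w)=\delta J_k$. If $e_k$ is frozen, (\ref{eq:prop}) gives $\xi_k=\xi_{k+1}$, so
\[
J_k=\frac{2\cos\theta}{1+\cos\theta}\,\xi_k^2\ge0,\qquad H(w_k)-H(w)\le\delta\xi_k^2\le C\delta J_k.
\]
The three inequalities follow with $b(w):=\delta\sum_{e_k\text{ frozen}}J_k$.
\end{proof}

\subsection{Continuous Fermions and their Uniqueness}

A smooth function or spinor $f$ is \emph{massive holomorphic} if $\dbar f=m\bar f$. For two such $f,g$, the function $\dbar(fg)=2m\re(f\bar g)$ is real, so the form $\re(fg\,dz)$ is closed.

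\begin{lem}\label{lem:exp}
Let $f$ be a square integrable massive holomorphic spinor near $0$, branching at $0$. There are $p,q\in\R$ and $A\in\C$ such that
\begin{equation}\label{eq:exp}
z^{1/2}f(z)=p\,e^{2m|z|}+iq\,e^{-2m|z|}+2Az+\psi(z),
\end{equation}
where $\psi$ is $C^1$ and vanishes at $0$ together with its gradient. If $g$ is another such spinor, with coefficients $p',q',A'$, then on a small contour around $0$
\begin{equation}\label{eq:res0}
\re\oint fg\,dz=-2\pi(pq'+qp').
\end{equation}
If moreover $q=p'=A'=0$, then for every $\tau\in\C$
\begin{equation}\label{eq:res1}
\re\oint f\,\partial_\tau g\,dz=2\pi q'\re(\tau A).
\end{equation}
\end{lem}

\begin{proof}
The single valued function $\phi:=z^{1/2}f$ solves $\dbar\phi=m\frac{z}{|z|}\bar\phi$. As $\phi\in L^2$, the equation holds across $0$ in the sense of distributions. Elliptic regularity puts $\phi$ locally in $W^{1,2}$ and then in $W^{1,4}$, so $\phi$ is H\"older continuous. The functions $e^{2m|z|}$ and $ie^{-2m|z|}$ solve the same equation, and we subtract a real combination of them to make $\phi(0)=0$. The right hand side is now H\"older continuous and vanishes at $0$. Hence the remainder is $C^1$ and its $\dbar$ derivative vanishes at $0$. This is (\ref{eq:exp}).

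Since $\partial_\tau g$ is massive holomorphic too, both integrals may be computed on a circle shrinking to $0$. Then (\ref{eq:res0}) is immediate. For (\ref{eq:res1}),
\[
f\,\partial_\tau g=-ipq'\Big[\frac{\tau}{2z^2}+\frac{2m\re(\tau\bar z)}{|z|\,z}\Big]-\frac{iq'A\tau}{z}+o(|z|^{-1}).
\]
The bracket is even in $z$, so its integral vanishes.
\end{proof}

\begin{defn}\label{def:bvp}
A square integrable massive holomorphic spinor $f$ on $\Omega$, branching at $a_1,\dots,a_n$, is \emph{admissible} if
\begin{enumerate}
\item $f$ is continuous up to $\partial\Omega$, and $f\in\nu^{-1/2}\R$ there;
\item $(z-a_j)^{1/2}f(z)$ has, as $z\to a_j$, a real limit for $j=1$ and a purely imaginary limit for $j\ge2$.
\end{enumerate}
The \emph{boundary value problem} asks for an admissible $f$ with $(z-a_1)^{1/2}f(z)\to1$ at $a_1$. For its solution $f_{[\Omega,a_1,\dots,a_n]}$, we define $\cA_\Omega=\cA_\Omega(a_1,\dots,a_n)$ by
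\begin{equation}\label{eq:A}
f_{[\Omega,a_1,\dots,a_n]}(z)=\frac{e^{2m|z-a_1|}}{(z-a_1)^{1/2}}+2\cA_\Omega\cdot(z-a_1)^{1/2}+o(|z-a_1|^{1/2}).
\end{equation}
\end{defn}

This is the boundary value problem of \cite{Park}, and $\cA_\Omega$ is the coefficient $\cA^1_\Omega+i\cA^i_\Omega$ defined there. Admissible spinors form a real vector space. In terms of $\rho_j:=\lim_{z\to a_j}(z-a_j)f(z)^2$, the two conditions read
\begin{equation}\label{eq:signs}
f^2\nu\ge0\text{ on }\partial\Omega,\qquad\rho_1\ge0,\qquad\rho_2,\dots,\rho_n\le0.
\end{equation}
For $m<0$, the proof of uniqueness below is the one in \cite{Park}. We also need small positive masses.

\begin{prop}\label{prop:unique}
Suppose that $8m\diam\Omega<1$. An admissible spinor with $\rho_1=0$ vanishes identically. In particular, the boundary value problem has at most one solution.
\end{prop}

\begin{proof}
Put $I:=\int_\Omega|f|^2$. Since $\dbar(f^2)=2m|f|^2$ away from the $a_j$, Green's formula and (\ref{eq:signs}) give
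\[
T:=\oint_{\partial\Omega}|f|^2|dz|+2\pi\sum_{j\ge2}|\rho_j|=4mI.
\]
This settles the case $m<0$. For $m\ge0$, use the Cauchy--Pompeiu formula
\[
f(z)^2=\frac1{2\pi i}\oint_{\partial\Omega}\frac{f(w)^2\,dw}{w-z}+\sum_{j\ge2}\frac{\rho_j}{z-a_j}-\frac{2m}\pi\int_\Omega\frac{|f(w)|^2}{w-z}\,d^2w.
\]
We have $\int_\Omega|z-w|^{-1}d^2z\le2\pi\diam\Omega$ for $w\in\overline\Omega$. Hence $I\le(T+4mI)\diam\Omega=8mI\diam\Omega$, and $I=0$.
\end{proof}

\begin{lem}\label{lem:B}
If $m=0$, $\Omega=\D$ and $n=2$, then a solution of the boundary value problem has $\rho_2\ne0$.
\end{lem}

\begin{proof}
Otherwise $f(z)^2(z-a_1)(1-\bar a_1z)$ is holomorphic in $\D$ and vanishes at $a_2$. On $\partial\D$ it equals $f^2\nu\,|z-a_1|^2$, which is real, so it is constant. But its value at $a_1$ is $1-|a_1|^2\ne0$.
\end{proof}

\section{Discrete Analysis: Scaling Limit}\label{sec:limit}

Throughout this section, the black site $v$ and the white sites $u_2,\dots,u_n$ converge to distinct points $a_1,\dots,a_n\in\Omega$ as $\delta\downarrow0$.

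\subsection{Bulk Convergence}\label{sec:bulk}

Let $F$ be the spinor $F_{[\Omega,v,u_2,\dots,u_n]}$ divided by its norm, so that $\|F\|=1$. Let $H$, $S$ and $b$ correspond to this normalised spinor.

\begin{prop}\label{prop:L3}
We have $\delta^2\sum_c|F(c)|^3\le C$.
\end{prop}

\begin{proof}
All sums are over black sites or black edges. We have $\delta^2\sum_wS(w)=1$ and $|H(w')-H(w)|\le\delta(S(w)+S(w'))$ for $w\sim w'$. As $H$ vanishes outside a fixed ball, summation along lattice lines gives
\begin{equation}\label{eq:W11}
\delta\sum_{ww'}|H(w')-H(w)|+\delta^2\sum_w|H(w)|\le C.
\end{equation}
Let $\chi\ge0$ be smooth with compact support in $\C\setminus\{a_1\}$. Multiplying (\ref{eq:s1}) by $\chi(w)$ and summing, we get
\begin{equation}\label{eq:weak}
-\sum_{ww'\text{ active}}\big(\chi(w')-\chi(w)\big)\big(H(w')-H(w)\big)+\sum_w\chi(w)b(w)\le C\delta^2\sum_w\chi(w)S(w).
\end{equation}
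The first sum is bounded by (\ref{eq:W11}), so $\sum\chi b\le C$. By (\ref{eq:s2}), the positive part of $\chi\Delta^\delta H$ has bounded sum. The sum of $\chi\Delta^\delta H$ itself is bounded, by summation by parts and (\ref{eq:W11}). Hence $\sum\chi|\Delta^\delta H|\le C$, and the product rule with (\ref{eq:W11}) gives
\[
\sum_w|\Delta^\delta(\chi H)(w)|\le C.
\]

The finitely supported function $\chi H$ is the convolution of its Laplacian with the potential kernel of the square lattice. The increments of this kernel at lattice distance $k$ are $O(1/(k+1))$ \cite[Theorem 4.4.4]{LL}. So for $w'\sim w$,
\[
\frac{|(\chi H)(w')-(\chi H)(w)|}{\delta}\le C\sum_{y}\frac{|\Delta^\delta(\chi H)(y)|}{|w-y|+\delta}.
\]
Since $1/|z|$ is locally in $L^{3/2}$, Minkowski's inequality bounds the left hand side in the discrete $L^{3/2}$ norm. Summing (\ref{eq:s3}) over the sites near which $\chi=1$, we obtain
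\[
\delta^2\sum S(w)^{3/2}\le C+C\delta^{1/2}\Big(\sum\chi b\Big)^{3/2}\le C.
\]
This proves the bound outside any fixed neighbourhood of $a_1$. To cover $a_1$, repeat the argument for $-H$ on the white sites, with $\chi$ supported in a small disc around $a_1$.
\end{proof}

\begin{thm}\label{thm:bulk}
Suppose that $8m\diam\Omega<1$. Then the boundary value problem has a unique solution, and for a suitable choice of signs
\[
\pm F\to f_{[\Omega,a_1,\dots,a_n]}\big/\|f_{[\Omega,a_1,\dots,a_n]}\|_{L^2(\Omega)}.
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:interior}, every subsequence has a further subsequence along which $F\to f$, where $f$ is a massive holomorphic spinor on $\Omega$. Extend $f$ by zero outside $\Omega$. By Proposition \ref{prop:L3}, $|F|^2$ is uniformly integrable, so $f\in L^3$ and $\int|f|^2=1$. By Proposition \ref{prop:unique}, it remains to show that $f$ is admissible.

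By (\ref{eq:proj}), for sites $w$ of either colour and $\tau=\pm1\pm i$,
\[
H(w+\delta\tau)-H(w)=\tfrac\delta2\re\big(f(w)^2\tau\big)+o(\delta)
\]
locally uniformly in $\Omega\setminus\{a_1,\dots,a_n\}$. The piecewise bilinear interpolation of $H$ from the black sites is bounded in $W^{1,3/2}(\C)$ by Proposition \ref{prop:L3}. So it converges weakly to a real function $h\in W^{1,3/2}(\C)$ which vanishes outside $\Omega$ and satisfies $4\partial_zh=f^2$.

Drop the nonnegative term $\sum\chi b$ from (\ref{eq:weak}), and pass to the limit by uniform integrability. Do the same in its dual version. We get, in the sense of distributions,
\begin{equation}\label{eq:key}
\Delta h\le C|f|^2\quad\text{in }\C\setminus\{a_1\},\qquad\Delta h\ge-C|f|^2\quad\text{near }a_1.
\end{equation}

Inside $\Omega$, Lemma \ref{lem:exp} gives
\[
\Delta h=\dbar(f^2)=2m|f|^2+\pi\sum_j\rho_j\,\mathrm{Dirac}_{a_j}.
\]
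So the $\rho_j$ are real, and (\ref{eq:key}) gives $\rho_1\ge0$ and $\rho_j\le0$ for $j\ge2$.

Near $\partial\Omega$, the function $h$ has zero trace and solves $\Delta h=8m|\partial_zh|$ in $\Omega$. We apply the $W^{2,p}$ estimate for the Dirichlet problem \cite[Theorem 9.15]{GT} twice, after cutting off a neighbourhood of the $a_j$. First $h\in W^{2,3/2}\subset W^{1,6}$, and then $h\in W^{2,6}\subset C^1$, up to the boundary. Thus $f^2$, and hence $f$, is continuous up to $\partial\Omega$. As $h=0$ on $\partial\Omega$, we have $f^2\nu=2\partial_\nu h$ there. Finally, the part of the distribution $\Delta h$ carried by $\partial\Omega$ is $-\partial_\nu h\,|dz|$, so (\ref{eq:key}) gives $\partial_\nu h\ge0$. This proves (\ref{eq:signs}).
\end{proof}

\subsection{Analysis near the Singularity}\label{sec:sing}

We first define the kernels. Fix $R>0$ with $16R|m|<1$. For a site $s$, let $D$ be the disc with centre $s$ and radius $R$.
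\begin{itemize}
\item If $s$ is black, let $K_s$ be the spinor $F_{[D,s]}$ with angle $\theta$.
\item If $s$ is white, let $K_s$ be $i$ times the spinor $F_{[D,s]}$, built with the colours exchanged and with angle $\frac\pi2-\theta$.
\end{itemize}
We normalise by $\|K_s\|=1$. In both cases $K_s$ branches only at $s$, and it is s-holomorphic with angle $\theta$ at the quads inside $D$. The kernels of a given colour are translates of each other. By Proposition \ref{prop:KC}(4), $|K_s|$ takes the same value at the four corners containing $s$.

\begin{lem}\label{lem:kernel}
For a suitable choice of signs, $K_s(s+\cdot)$ converges to a massive holomorphic spinor $g$ on $\{|z|<R\}$. Its coefficients in (\ref{eq:exp}) satisfy $p'\ne0=q'$ if $s$ is black, and $q'\ne0=p'=A'$ if $s$ is white.
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:bulk} in the disc, with mass $m$ or $-m$. Multiplication by $i$ turns the mass $-m$ into $m$. Only $A'=0$ remains to be checked. Since $|K_s|$ is invariant under rotation by $\pi$ about $s$, (\ref{eq:proj}) shows that $zg(z)^2$ is even. On the other hand, $zg(z)^2=-q'^2e^{-4m|z|}+4iq'A'z+o(|z|)$.
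\end{proof}

Let $\Gamma$ be a lattice contour converging to the boundary of a fixed square. Suppose that $F\to f$ and $G\to g$ near this boundary, and that $FG$ is single valued there. Then
\begin{equation}\label{eq:contour}
\oint_\Gamma FG\,dz\to\frac12\re\oint fg\,dz.
\end{equation}
Indeed, along $\Gamma$ we have $dz=\pm\delta d_c$ with alternating signs, so the second term of (\ref{eq:proj}) cancels in the limit.

\begin{thm}\label{thm:logder}
Let $m\le0$. Let $u_1$ and $u_1'=u_1+\delta\tau$, where $\tau=\pm1\pm i$, be white sites converging to $a_1$. Then
\[
\frac{\E^\beta_\Omega[\sigma_{u_1'}\sigma_{u_2}\cdots\sigma_{u_n}]}{\E^\beta_\Omega[\sigma_{u_1}\sigma_{u_2}\cdots\sigma_{u_n}]}=1+\delta\re\big(\tau\cA_\Omega(a_1,\dots,a_n)\big)+o(\delta).
\]
\end{thm}

\begin{proof}
Choose $v$ adjacent to both $u_1$ and $u_1'$, and let $F$ be the normalised spinor of Section \ref{sec:bulk}. Let $\Gamma$ converge to the boundary of a small square centred at $a_1$. We have $|K_{u_1}(u_1v)|=|K_{u_1'}(u_1'v)|\ne0$. So Proposition \ref{prop:KC}(2) and Lemma \ref{lem:cauchy}(2) give the exact identity
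\begin{equation}\label{eq:ratio}
\frac{\E^\beta_\Omega[\sigma_{u_1'}\sigma_{u_2}\cdots\sigma_{u_n}]}{\E^\beta_\Omega[\sigma_{u_1}\sigma_{u_2}\cdots\sigma_{u_n}]}=\frac{|F(u_1'v)|}{|F(u_1v)|}=\left|\frac{\oint_\Gamma FK_{u_1'}\,dz}{\oint_\Gamma FK_{u_1}\,dz}\right|.
\end{equation}

By Theorem \ref{thm:bulk}, we may assume that $F\to f$, where $f$ has coefficients $p>0$, $q=0$ and $A=p\cA_\Omega$ at $a_1$. By Lemma \ref{lem:kernel}, $K_{u_1}\to g(\cdot-a_1)$ near $\Gamma$. Since $K_{u_1'}=K_{u_1}(\cdot-\delta\tau)$, also
\[
\delta^{-1}(K_{u_1'}-K_{u_1})\to-\partial_\tau g(\cdot-a_1).
\]
Now (\ref{eq:contour}), (\ref{eq:res0}) and (\ref{eq:res1}) give
\[
\oint_\Gamma FK_{u_1}\,dz\to-\pi pq'\ne0,\qquad\frac1\delta\oint_\Gamma F\,(K_{u_1'}-K_{u_1})\,dz\to-\pi pq'\re(\tau\cA_\Omega).
\]
Insert these into (\ref{eq:ratio}).
\end{proof}

The last proposition compares the model with its Kramers--Wannier dual through the value of the fermion at the second spin. That value is also used in \cite{CHI,Park}, for points which merge. Here the points stay apart and the mass tends to zero.

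\begin{prop}\label{prop:stable}
Suppose that $\beta\ge\beta_c$ and $\beta-\beta_c=o(\delta)$. If the white sites $u_1,u_2$ converge to distinct points $a_1,a_2\in\D$, then
\[
\E^\beta_\D[\sigma_{u_1}\sigma_{u_2}]\big/\E^{\beta_c}_\D[\sigma_{u_1}\sigma_{u_2}]\to1.
\]
\end{prop}

\begin{proof}
Choose corners $c_1=(u_1v)$ and $c_2=(u_2v_2)$. Let $F^\beta$ and $F^{\beta_c}$ be the unnormalised spinors $F_{[\D,v,u_2]}$ at the two temperatures. Both temperatures have mass $0$. By Theorem \ref{thm:bulk}, $F^\beta/\|F^\beta\|$ and $F^{\beta_c}/\|F^{\beta_c}\|$ converge, up to sign, to the same spinor $f$. Its coefficients satisfy $p\ne0=q$ at $a_1$, and $q\ne0=p$ at $a_2$ by Lemma \ref{lem:B}.

Let $K^1:=K_{u_1}$ and $K^2:=K_{v_2}$ be the kernels at the \emph{critical} angle. Apply Lemma \ref{lem:cauchy}(2) to $F^\beta/\|F^\beta\|$ and $K^j$, on a small square around $a_j$. The angles differ by $o(\delta)$, so the error term is $o(1)$. By (\ref{eq:contour}), (\ref{eq:res0}) and Lemma \ref{lem:kernel},
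\[
2\delta\,|K^j(c_j)|\,\frac{|F^\beta(c_j)|}{\|F^\beta\|}\to\ell_j>0,\qquad j=1,2.
\]
The same holds for $F^{\beta_c}$, with the same kernels and the same limits $\ell_j$. Dividing,
\[
\frac{|F^\beta(c_1)|}{|F^{\beta_c}(c_1)|}\sim\frac{\|F^\beta\|}{\|F^{\beta_c}\|}\sim\frac{|F^\beta(c_2)|}{|F^{\beta_c}(c_2)|}.
\]
By Proposition \ref{prop:KC}(2), the left hand side is the ratio in the statement, and it is at least $1$. By Proposition \ref{prop:KC}(3), the right hand side is at most $1$. So both tend to $1$.
\end{proof}

\appendix

\section{Interior Compactness}

The following lemma is standard; massive harmonicity of the fermion was observed in \cite{BDC}. We include the proof in our notation.

\begin{lem}\label{lem:interior}
Let $F$ be single valued and s-holomorphic with angle $\theta=\frac\pi4+m\delta+o(\delta)$ at the quads in a fixed disc, with $\|F\|\le1$. Then along a subsequence $F\to f$ in this disc, and $\dbar f=m\bar f$.
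\end{lem}

\begin{proof}
Put $r:=\delta/\sqrt2$, and for $|e|=1$ define the commuting operators
\[
\sD_eF(z):=\sin\theta\,F(z+re)-\cos\theta\,F(z-re).
\]
In (\ref{eq:prop}) we have $c^\bullet=c-rd_c\bar\eta$ and $c^\circ=c+rd_c\eta$. Equating the expressions for $F(c)$ from its two quads gives
\begin{equation}\label{eq:CR}
\sD_{d\lambda}F=i\,\sD_{d\bar\lambda}F\qquad\text{at the corners of direction }d.
\end{equation}

Fix a corner $c$ and take $d:=id_c$. The corners $c\pm rd\lambda$ have direction $d$, and the corners $c\pm rd\bar\lambda$ have direction $-d$. Using (\ref{eq:CR}) at the first pair and then at the second,
\[
\sD_{-d\lambda}\sD_{d\lambda}F(c)=i\,\sD_{-d\lambda}\sD_{d\bar\lambda}F(c)=-\sD_{d\bar\lambda}\sD_{-d\bar\lambda}F(c).
\]
Since $\sD_e\sD_{-e}F(z)=F(z)-\frac12\sin2\theta\,(F(z+2re)+F(z-2re))$, this says that
\[
\Delta^\delta F=4\Big(\frac1{\sin2\theta}-1\Big)F
\]
on the lattice of corners of each direction. The coefficient is nonnegative. Multiplying by $\chi^2\bar F$ for a cutoff $\chi$ and summing by parts bounds the first difference quotients of $F$ locally in $L^2$. They solve the same equation, so all difference quotients are locally bounded in $L^2$, and hence locally uniformly by the discrete Sobolev inequality.

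By the Arzel\`a--Ascoli theorem, along a subsequence the four restrictions of $F$ converge with all difference quotients to smooth functions $\phi_d$ with values in $d^{-1/2}\R$. Put $f:=\phi_1+\phi_{-1}$. In the limit, (\ref{eq:prop}) becomes $\sqrt2\,\phi_d=\lambda\phi_{id}+\bar\lambda\phi_{-id}$, which gives $\phi_d=f_d$ for all $d$. Finally, $\delta^{-1}\sD_e$ converges to $\partial_e+\sqrt2\,m$, so (\ref{eq:CR}) becomes
\[
(\partial_{d\lambda}+\sqrt2\,m)f_{-id}=i\,(\partial_{d\bar\lambda}+\sqrt2\,m)f_{id}.
\]
Expanding, this is $\bar d\,(\dbar f-m\bar f)=\overline{\dbar f-m\bar f}$. Taking $d=\pm1$ gives $\dbar f=m\bar f$.
\end{proof}

\end{document}
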